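\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prop}{prop}
\DeclareMathOperator{\Ind}{Ind}
\def\maK{\mathcal K}
\def\maL{\mathcal L}
\def\maA{\mathcal A}
\def\maB{\mathcal B}
\def\maZ{\mathcal Z}
\def\N{\mathbb N}
\def\ep{\epsilon}

\begin{document}

\title[Equivariant PPV without stabilization]{An equivariant PPV theorem\\ without stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an \'etale groupoid with finite dimensional unit space $X$. We determine when one representation of a proper $G$-algebra absorbs another through invariant unitaries with shrinking supports. This happens exactly when Voiculescu's condition holds for the crossed product by each isotropy group. We also identify the spaces $X$ over which this criterion is valid, and show that it holds over every $X$ for representations of infinite multiplicity. In particular, the stabilizations in the equivariant Pimsner-Popa-Voiculescu theorem of Benameur and Roy are replaced by a necessary and sufficient condition.
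\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Paschke-Higson duality describes $K$-homology by means of the commutant, modulo compact operators, of one sufficiently large representation \cite{HR}. The choice of that representation does not matter because of Voiculescu's theorem \cite{Voi}: a representation $\pi$ absorbs a representation $\rho$, up to small compact errors, if and only if $\rho$ vanishes on the elements which are compact in $\pi$. Pimsner, Popa and Voiculescu (PPV) obtained a version for families over a finite dimensional compact space $X$ \cite{PPV}. Absorption on general Hilbert modules was then studied by Kasparov \cite{Kas}, Elliott and Kucerovsky \cite{EK}, and Gabe and Ruiz \cite{GR}. Thomsen \cite{Tho} and Gabe and Szab\'o \cite{GS} treated group actions, with unitaries that are approximately invariant.

Coarse index theory requires unitaries that are exactly invariant and whose supports are controlled. For a finitely generated group $\Gamma$ acting on a finite dimensional compact space $X$, such unitaries were constructed by Benameur and Roy \cite[Theorem 1.6]{BR}, as part of their work on the Higson-Roe sequence for \'etale groupoids \cite{BR1,BR2}. Their theorem compares two fibrewise ample representations of a proper algebra after three modifications: one adds a zero representation, tensors with $\ell^2\Gamma$, and tensors with $\ell^2\N$. The unitaries have propagation index at most $7$. Other treatments also work with special modules, such as the locally free modules used in \cite{WY,Guo} and the universal modules recently studied by Mao for \'etale groupoids \cite{Mao}.

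Here we compare the representations as they are given, for an arbitrary \'etale groupoid $G$ over $X$ and an arbitrary proper $G$-algebra $A$. At each $x\in X$, a representation of $A$ yields a Hilbert space representation of the crossed product of $A_x$ by the isotropy group of $x$. Voiculescu's condition for these representations is necessary for absorption. We prove that it is sufficient when $X$ has finite dimension. The invariant unitaries can moreover be chosen along a norm continuous path, with supports that shrink to the diagonal. To our knowledge this criterion is new even for transformation groupoids. It shows for instance that, for torsion-free $\Gamma$, the theorem of \cite{BR} holds without any of the three modifications.

We also determine what is needed from $X$. The criterion holds for $G$ if and only if every separable continuous field of infinite dimensional Hilbert spaces over $X$ is trivial. If the absorbing representation has infinite multiplicity, nothing at all is needed. Thus the statement of \cite{BR} is true for all countable groups and all compact metrizable spaces, with propagation index $0$.

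The proof has two parts. Near a point of a proper $G$-space, $G$ acts through a finite group. For finite groups we approximate states on each orbit type and assemble the results with the series of Voiculescu, Arveson and Kasparov \cite{Voi,Arv,Kas}. The local isometries must then be made orthogonal. In \cite{BR} the factor $\ell^2\Gamma\otimes\ell^2\N$ provides the room for this. We find room inside the given representation, by shifting each isometry off the ranges of the previous ones. Every shift enlarges supports, and we choose the order of the shifts so that the total enlargement stays small.

\section{Statement of the main theorems}

Spaces and groupoids are second countable, locally compact and Hausdorff. A \emph{field} over $X$ is a countably generated Hilbert $C_0(X)$-module $E$, viewed as a continuous field $(E_x)_{x\in X}$ of Hilbert spaces. We write $\maL$ and $\maK$ for the adjointable and the compact operators, and $E^\infty=E\otimes\ell^2\N$.

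Let $G$ be an \'etale groupoid with unit space $X$, range map $r$ and source map $s$. Put $G^x=r^{-1}(x)$, and let $\Gamma_x$ be the isotropy group of $x$. Let $Z$ be a proper left $G$-space with anchor $p:Z\to X$ and fibres $Z_x$. We do not assume that $p$ is open, or that $Z$ is cocompact or finite dimensional. Let $A$ be a separable $G$-algebra \cite{LG} which is proper over $Z$. This means that a non-degenerate, $C_0(X)$-linear, equivariant homomorphism from $C_0(Z)$ to the centre of $M(A)$ is given.

A \emph{representation} $(E,\pi)$ of $A$ is a field $E$ over $X$, with a continuous unitary action $u_g:E_{s(g)}\to E_{r(g)}$ of $G$ and a non-degenerate, $C_0(X)$-linear, equivariant homomorphism $\pi:A\to\maL(E)$. Then $C_b(Z)$ acts on $E$, and we omit $\pi$ when writing this action. We say that $\pi$ has \emph{infinite multiplicity} if it is of the form $(E'^\infty,\pi'\otimes1)$ for a representation $(E',\pi')$.

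\subsection{An unstabilized PPV theorem}

Let $(E,\pi)$ and $(F,\rho)$ be representations, and let $T\in\maL(F,E)$. We call $T$ \emph{invariant} if $u_gT_{s(g)}=T_{r(g)}u_g$ for all $g\in G$. Its support $\Supp T$ is the complement in $Z\times Z$ of the union of the open sets $U\times U'$ with $C_0(U)\,T\,C_0(U')=0$. It lies in $Z\times_XZ$. An \emph{entourage} is a $G$-invariant neighbourhood of the diagonal $\Delta$ in $Z\times_XZ$.

\begin{definition}\label{Equiv}
We write $\rho\approx\pi$ if, for every sequence $(N_n)_{n\geq1}$ of entourages, there is a norm continuous path $(W_t)_{t\geq1}$ of invariant unitaries in $\maL(F,E)$ such that
\begin{enumerate}
\item $W_t^*\pi(a)W_t-\rho(a)\in\maK(F)$ for all $a\in A$ and $t\geq1$;
\item $\lim_{t\to\infty}\|W_t^*\pi(a)W_t-\rho(a)\|=0$ for all $a\in A$;
\item $\Supp W_t\subset N_n$ whenever $t\geq n$.
\end{enumerate}
\end{definition}

For $x\in X$, the covariant pair $(\pi_x,u|_{\Gamma_x})$ integrates to a representation
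$$
\tilde\pi_x:A_x\rtimes\Gamma_x\longrightarrow\maL(E_x).
$$
Since the action is proper, the full and reduced crossed products agree.

\begin{definition}
The representation $\pi$ is \emph{essential} if no $\tilde\pi_x$ has a non-zero compact operator in its range. It is \emph{$G$-ample} if, in addition, every $\tilde\pi_x$ is faithful.
\end{definition}

The same two conditions imposed on $\pi_x$, rather than on $\tilde\pi_x$, define the \emph{fibrewise ample} representations of \cite{BR}.

\begin{definition}
A space $X$ is a \emph{Dixmier-Douady space} if every field with infinite dimensional fibres over a compact subset of $X$ has a section of norm one at every point.
\end{definition}

Finite dimensional spaces have this property and the Hilbert cube does not \cite{DD}. Many infinite dimensional spaces have it too, see Remark \ref{Cspaces}. Our main result is the following.

\begin{theorem}\label{Main}
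Let $(E,\pi)$ and $(F,\rho)$ be representations of $A$. Assume that $X$ is a Dixmier-Douady space, or that $\pi$ has infinite multiplicity. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\pi\oplus\rho\approx\pi$;
\item[(b)] for every $x\in X$, the representation $\tilde\rho_x$ vanishes on $\tilde\pi_x^{-1}(\maK(E_x))$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Classification}
Let $\pi_1$ and $\pi_2$ be essential representations of $A$. Assume that $X$ is a Dixmier-Douady space, or that both representations have infinite multiplicity. Then
$$
\pi_1\approx\pi_2\quad\Longleftrightarrow\quad\ker\tilde\pi_{1,x}=\ker\tilde\pi_{2,x}\ \text{ for all }x\in X.
$$
\end{theorem}

Representations that are not essential cannot be classified by their fibres: for $G=Z=X$ and $A=C_0(X)$, they include all vector bundles. The hypothesis on $X$ cannot be weakened either, whatever the groupoid.

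\begin{theorem}\label{Sharp}
For any given \'etale groupoid $G$ with unit space $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a Dixmier-Douady space;
\item[(ii)] condition {\rm(b)} of Theorem \ref{Main} implies {\rm(a)}, for all $Z$, $A$, $\pi$ and $\rho$;
\item[(iii)] every field over $X$ with infinite dimensional fibres is trivial.
\end{itemize}
\end{theorem}

To compare with \cite{BR}, let a countable group $\Gamma$ act on a compact space $X$ and properly on a space $Z_0$, and let $A_0$ be a separable $\Gamma$-algebra which is proper over $Z_0$. Take
\begin{equation}\label{Setting}
G=X\rtimes\Gamma,\qquad Z=X\times Z_0,\qquad A=C(X,A_0).
\end{equation}

\begin{corollary}\label{Groups}
In the situation \eqref{Setting}, let $\pi_1$ and $\pi_2$ be fibrewise ample.
\begin{enumerate}
\item For every $X$, we have $\pi_1\otimes1_{\ell^2\Gamma^\infty}\approx\pi_2\otimes1_{\ell^2\Gamma^\infty}$.
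\item If $X$ is a Dixmier-Douady space, then $\pi_1\otimes1_{\ell^2\Gamma}\approx\pi_2\otimes1_{\ell^2\Gamma}$.
\item If moreover $\Gamma$ acts freely on $X\times Z_0$, for instance if $\Gamma$ is torsion-free, then $\pi_1\approx\pi_2$.
\end{enumerate}
\end{corollary}

Item (1) already contains \cite[Theorem 1.6]{BR}. Indeed, if $\chi$ is a cutoff function on $Z_0$, then $\bigcup_{g\in\Gamma}g\{\chi\neq0\}\times g\{\chi\neq0\}$ defines an entourage. The operators supported in it are those of propagation index $0$. With this entourage as $N_1$, the unitaries $W_n\oplus W_n^*$ intertwine the representations extended by zero in the sense required there.

\subsection{Equivariant Paschke-Higson duality}

Consider \eqref{Setting} under the hypotheses of the duality theorem of \cite{BR}. Thus $\Gamma$ is infinite and finitely generated, $X$ has finite dimension, $Z_0$ is a proper metric space on which $\Gamma$ acts isometrically and cocompactly, and $C_0(Z_0)$ maps into $A_0$. Let $D^*(E)$ be the closure of the algebra of invariant operators of finite propagation which commute with $\pi(A)$ modulo $\maK(E)$. Let $Q^*(E)$ be its quotient by the ideal of those $T$ with $T\pi(A)\subset\maK(E)$.

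\begin{theorem}\label{Paschke}
For every $G$-ample representation $(E,\pi)$, the Paschke-Higson map
$$
\mathcal P_*:K_*(Q^*(E))\longrightarrow KK^\Gamma_{*+1}(A_0,C(X)),\qquad *=0,1,
$$
is an isomorphism.
\end{theorem}

\section{Proof of the unstabilized PPV theorem}

We first construct an isometry with small support, with no norm estimate. The estimates and the paths will be deduced from it. We use the gauges and slices of Appendix \ref{AppA}, and the result on finite groups proved in Appendix \ref{AppB}.

The \emph{defects} of $T\in\maL(F,E)$ are the operators $\partial_T(a)=\pi(a)T-T\rho(a)$, for $a\in A$. They satisfy
\begin{equation}\label{Leibniz}
\partial_{ST}(a)=\partial_S(a)T+S\partial_T(a),\qquad\partial_{T^*}(a)=-\partial_T(a^*)^*.
\end{equation}
Call $T$ \emph{admissible} if it is invariant, has proper support and has compact defects. Sums, products and adjoints of admissible operators are admissible.

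Operators on $\ell^2\N$ act on $F^\infty$ through the second factor. Fix two isometries $v_0,v_1$ of $\ell^2\N$ with orthogonal ranges. If $V:F^\infty\to E$ is an admissible isometry, then
$$
\Sigma(V)=1-VV^*+Vv_1V^*
$$
is an admissible isometry of $E$. Since $V^*\Sigma(V)=v_1V^*$, we have
\begin{equation}\label{Orth}
(Vv_0)^*\,\Sigma(V)=0.
\end{equation}

\subsection{Isometries with small support}

In this subsection and in Lemma \ref{Sequence}, we assume the hypotheses of Theorem \ref{Main} and condition (b).

\begin{theorem}\label{Isometry}
For every gauge $d$ and every $\kappa\in(0,1]$, there is an admissible isometry $V:F^\infty\to E$ with $\prop V\leq\kappa$.
\end{theorem}

We start with a single slice.

\begin{lemma}\label{OneSlice}
Let $U$ be a slice with group $K$, and let $U'$ be a $K$-invariant open set with compact closure in $U$. Put $F'=\overline{C_0(GU')F}$. There is an admissible isometry $V:F'^\infty\to E$ with $\Supp V\subset[U]$.
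\end{lemma}

\begin{proof}
Condition (b) passes from $F$ to $F'^\infty$. So we may replace $F$ by $F'^\infty$, and look for an isometry $F\to E$ under the assumption $F=\overline{C_0(GU')F}$. Let $H=K\ltimes O$ be the subgroupoid attached to the slice.

\textbf{Step 1} \emph{(On the slice).} Choose a $K$-invariant $\phi\in C_c(U)$ equal to $1$ on $U'$, and $\phi'\in C_c(U)$ equal to $1$ on $\supp\phi$. Since $U\cap GU'=U'$, the restriction of $\phi$ to $GU'$ is the indicator function of $U'$. Hence $\phi$ acts on $F$ as a projection $P$, which commutes with $\rho(A)$.

The group $K$ acts on $C_0(O)A$ and on the fields $E|_O$ and $PF$ over $O$. The stabilizer in $K$ of a point $y\in O$ is a subgroup of $\Gamma_y$, so (b) allows us to apply Theorem \ref{Finite}. We get a $K$-invariant isometry $V_0:PF\to E|_O$ with compact defects and with $\phi'V_0=V_0$. Multiplication by $\phi'$ is adjointable from $E|_O$ to $E$. Therefore $T=\phi'V_0P$ belongs to $\maL(F,E)$. It is $H$-invariant and satisfies $T=\phi'T\phi'$. Its defects $\partial_T(a)=\phi'\partial_{V_0}(\phi'a)P$ are compact for all $a\in A$.

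\textbf{Step 2} \emph{(Induction).} For $x\in X$, set
$$
V_x=\frac1{|K|}\sum_{g\in G^x}u_gT_{s(g)}u_g^{-1}.
$$
Only arrows with $s(g)\in O$ contribute. The term of index $g$ depends only on the coset $gH$, which has $|K|$ elements. Distinct cosets give disjoint open subsets $g(U\cap Z_{s(g)})$ of $Z_x$. Consequently $F_x$ is the orthogonal sum, over the cosets, of the spaces $u_gP_{s(g)}F_{s(g)}$. The term of index $g$ is isometric on the corresponding summand and zero on the others, and distinct cosets give orthogonal ranges. So the sum converges strongly to an isometry. The family $(V_x)$ is invariant by construction.

\textbf{Step 3} \emph{(Continuity and defects).} Let $f\in C_c(G)$ be supported in an open bisection $\Omega$. For $S\in\maL(F,E)$, define $S^f\in\maL(F,E)$ by
$$
S^f_{r(g)}=f(g)\,u_gS_{s(g)}u_g^{-1}\quad(g\in\Omega),\qquad S^f_x=0\quad(x\notin r(\Omega)).
$$
If $S$ is compact, so is $S^f$, as one sees on rank one operators. Given $a\in A$, choose $a'\in A$ with $a'_{s(g)}=g^{-1}a_{r(g)}$ for $g\in\supp f$. Then $\partial_{T^f}(a)=\partial_T(a')^f$ is compact.

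Let $\psi\in C_c(Z)$. The arrows which move a point of $\supp\phi'$ into $\supp\psi$ form a compact set. Choose finitely many functions $f_i$ as above whose sum is $1/|K|$ on this set. Then, in every fibre,
$$
V\psi=\sum_iT^{f_i}\psi,\qquad\psi V=\sum_i\psi T^{f_i}.
$$
As $C_c(Z)F$ and $C_c(Z)E$ are dense, the families $(V_x)$ and $(V_x^*)$ preserve continuous sections. Thus $V\in\maL(F,E)$. The same formulas show that $\partial_V(a)$ is compact for $a\in C_c(Z)A$, and hence for all $a$. Finally $\Supp V$ lies in the set $G\cdot(\supp\phi'\times_X\supp\phi')\subset[U]$, which is closed and proper because the action is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Isometry}]
Take the slices $U_1,U_2,\dots$ of Lemma \ref{Cover}. Choose a partition of unity $(h_j^2)$ on $Z/G$ subordinate to their images, with $h_j\geq0$, and view the $h_j$ as invariant functions on $Z$. The support of $h_j$ in $Z/G$ is compact. Hence there is a set $U'_j\subset U_j$ as in Lemma \ref{OneSlice} with $\supp h_j\subset GU'_j$. Put $F_j=\overline{C_0(GU_j')F}$, and let $V_j:F_j^\infty\to E$ be the isometry given by that lemma. Multiplication by $h_j$ is an admissible operator $F^\infty\to F_j^\infty$ supported in $\Delta$. Define
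$$
T_j=\Sigma(V_1)\cdots\Sigma(V_{j-1})\,V_jv_0\,h_j\ \in\ \maL(F^\infty,E).
$$
These operators are admissible, $T_j^*T_j=h_j^2$, and \eqref{Orth} gives $T_j^*T_k=0$ for $j<k$. Since $[U_i]$ is an equivalence relation, it contains $\Supp\Sigma(V_i)$. Therefore
$$
\Supp T_j\subset[U_1]\circ\cdots\circ[U_j]\subset\{d\leq\kappa\}.
$$
We also have $\Supp T_j\subset Z\times GU_j$. The set $\{d\leq\kappa\}$ is proper and the family $(GU_j)$ is locally finite. So, for $\psi\in C_c(Z)$, both $T_j\psi$ and $\psi T_j$ vanish for large $j$.

The partial sums of $\sum_jT_j$ are contractions, and it follows that they converge $*$-strongly. The limit $V$ is an invariant isometry with $\prop V\leq\kappa$. For $a\in C_c(Z)A$, the defect $\partial_V(a)$ is a finite sum of the compact operators $\partial_{T_j}(a)$. By density all defects of $V$ are compact.
\end{proof}

\subsection{The general case}

Fix a gauge $d$.

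\begin{lemma}\label{Sequence}
There are admissible isometries $V'_m:F^\infty\to E$, $m\geq1$, with pairwise orthogonal ranges, such that $\prop V'_m\to0$ and $\|\partial_{V'_m}(a)\|\to0$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $(w_k)$ be isometries of $\ell^2\N$ with pairwise orthogonal ranges, so that $w_k^*\to0$ strongly on $F^\infty$. If $V$ is as in Theorem \ref{Isometry}, then so is $Vw_k$, and $(Vw_k)^*\to0$ strongly. Moreover $\partial_{Vw_k}(a)=\partial_V(a)w_k$ tends to $0$ in norm, because $\partial_V(a)$ is compact.

Let $(a_i)$ be dense in the self-adjoint part of $A$, and let $(\eta_i)$ be dense in $E$. By the previous paragraph we can choose admissible isometries $V_n:F^\infty\to E$ inductively so that, for $i\leq n$ and $0\leq m<n$,
$$
\prop V_n\leq2^{-n-1},\qquad\|\partial_{V_n}(a_i)\|\leq2^{-n},\qquad\|V_n^*\Pi_{n-1,m}\,\eta_i\|\leq2^{-n}.
$$
Here $\Pi_{n,m}=\Sigma(V_n)\cdots\Sigma(V_{m+1})$ and $\Pi_{m,m}=1$.

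For any $\eta$, the vectors $(\Sigma(V_n)-1)\eta$ and $(\Sigma(V_n)^*-1)\eta$ have norm at most $2\|V_n^*\eta\|$. The third inequality, used for $m$ and for $n-1$, then shows that $\Pi_{n,m}\eta_i$ and $\Pi_{n,m}^*\eta_i$ are Cauchy sequences in $n$. Hence $\Pi_{n,m}$ converges $*$-strongly to an invariant isometry $\Pi_m\in\maL(E)$, and $\Pi_m=\Pi_n\Pi_{n,m}$.

We have $\prop\Sigma(V_n)\leq2^{-n}$, and $\|\partial_{\Sigma(V_n)}(a_i)\|\leq4\cdot2^{-n}$ for $i\leq n$. Summing over $n>m$ and passing to the strong limit gives
$$
\prop\Pi_m\leq2^{-m},\qquad\|\partial_{\Pi_m}(a_i)\|\leq4\cdot2^{-m}\quad(i\leq m).
$$
For any $i,m$ and $n\geq i,m$, it follows from \eqref{Leibniz} that $\partial_{\Pi_m}(a_i)$ is within $4\cdot2^{-n}$ of the compact operator $\Pi_n\partial_{\Pi_{n,m}}(a_i)$. So $\Pi_m$ is admissible.

Put $V'_m=\Pi_mV_mv_0$. The propagations and the defects of these isometries tend to zero. For $l<m$, we get from \eqref{Orth} that
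$$
V_m'^*V'_l=(V_mv_0)^*\,\Sigma(V_m)\,\Pi_{m-1,l}\,V_lv_0=0.\qedhere
$$
\end{proof}

What remains is Voiculescu's passage from isometries to unitaries, in the continuous form of Dadarlat and Eilers \cite{DE}.

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (b). For $t\in[m,m+1]$, put
$$
V_t=\cos\big(\tfrac\pi2(t-m)\big)V'_m+\sin\big(\tfrac\pi2(t-m)\big)V'_{m+1}.
$$
This is a norm continuous path of admissible isometries. Let $J:F\oplus F^\infty\to F^\infty$ be the obvious unitary, and define $W_t:E\oplus F\to E$ by
$$
W_t(\eta,\xi)=(1-V_tV_t^*)\eta+V_tJ(\xi,V_t^*\eta).
$$
Then $(W_t)$ is a norm continuous path of admissible unitaries. Its defects tend to zero by \eqref{Leibniz}, and $\prop W_t\leq2\prop V_t\to0$. As the gauge was arbitrary, Remark \ref{Reformulation} gives (a).

Conversely, let $(W_t)$ implement (a). The unitaries $W_{t,x}$ intertwine the representations of $\Gamma_x$. Hence, for every $b\in A_x\rtimes\Gamma_x$,
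\begin{equation}\label{Limit}
W_{t,x}^*\,\tilde\pi_x(b)\,W_{t,x}\longrightarrow\tilde\pi_x(b)\oplus\tilde\rho_x(b)\quad\text{in norm}.
\end{equation}
If $\tilde\pi_x(b)$ is compact, the limit is compact and has the same non-zero singular values as $\tilde\pi_x(b)$, with the same finite multiplicities. This forces $\tilde\rho_x(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Classification}]
If the kernels agree, Theorem \ref{Main} applies in both directions and gives $\pi_1\approx\pi_1\oplus\pi_2\approx\pi_2$. If $\pi_1\approx\pi_2$, then $\|\tilde\pi_{1,x}(b)\|=\|\tilde\pi_{2,x}(b)\|$ for all $b$, by the argument used for \eqref{Limit}.
\end{proof}

Corollary \ref{Groups} follows from Theorem \ref{Classification} and the next lemma, since an infinite multiple of a $G$-ample representation is $G$-ample.

\begin{lemma}\label{Ample}
Let $\pi$ be fibrewise ample.
\begin{enumerate}
\item Let $Z_x^0\subset Z_x$ be the open set of points with trivial stabilizer. If $C_0(Z_x^0)A_x$ is an essential ideal of $A_x$ for every $x$, then $\pi$ is $G$-ample.
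\item In the situation \eqref{Setting}, $\pi\otimes1_{\ell^2\Gamma}$ is $G$-ample.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b\in A_x\rtimes\Gamma_x$ acts compactly. It suffices to show that its Fourier coefficients $b_g\in A_x$ vanish. For (1), let $\phi\in C_c(Z_x^0)$ have support disjoint from all its non-trivial translates. Then $\phi^2b_g=\phi\,bg^{-1}\phi$ acts compactly, so it is zero. Thus $b_g$ annihilates an essential ideal. For (2), the operator $\pi_x(b_g)u_g$ is a matrix entry of the image of $b$ in $\maL(E_x\otimes\ell^2\Gamma)$. So $\pi_x(b_g)$ is compact, and $b_g=0$.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Theorem \ref{Main} shows that (i) implies (ii).

Assume (ii). Take $Z=G$ with the left translation action, and $A=C_0(G)$. A field $M$ over $X$ gives a representation $\Ind M$ of $A$, the completion of $C_c(G,s^*M)$, whose fibre at $x$ is $\bigoplus_{g\in G^x}M_{s(g)}$. Suppose that all $M_x$ are infinite dimensional. Then $\Ind M$ is $G$-ample by Lemma \ref{Ample}(1), so (b) holds for every $\rho$. The diagonal is open in $G\times_XG$, and is thus an entourage. We obtain a unitary
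$$
\Ind\big(M\oplus C_0(X,\ell^2\N)\big)\longrightarrow\Ind M
$$
supported in the diagonal. It intertwines the actions of the indicator function of the open and closed set $X\subset G$. Hence $M\cong M\oplus C_0(X,\ell^2\N)$, which is trivial by Kasparov's stabilization theorem \cite{Kas}.

Assume (iii), and let $M$ be a field with infinite dimensional fibres over a compact set $Y\subset X$. Embed $M$ in $C(Y,\ell^2\N)$. The field $\{\xi\in C_0(X,\ell^2\N):\xi|_Y\in M\}$ has infinite dimensional fibres and restricts to $M$. It is trivial, so $M$ has a section of norm one.
\end{proof}

\begin{remark}\label{Cspaces}
A space has \emph{property C} if, for any open covers $\mathcal U_1,\mathcal U_2,\dots$, there are families $\mathcal V_n$ of pairwise disjoint open sets, refining $\mathcal U_n$, which together form a cover. Countable dimensional spaces are examples. Spaces with property C are Dixmier-Douady spaces, by the selection theorem of Gutev and Valov \cite{GV} or by the following argument. Over a compact subset, choose inductively finite open covers $\mathcal U_n$ and sections $\eta_U$, for $U\in\mathcal U_n$, such that on $U$ we have $\|\eta_U\|=1$ and $|\langle\eta_U,\eta_{U'}\rangle|<4^{-n}$ for all members $U'$ of the earlier covers. Glue these sections by a partition of unity subordinate to $\bigcup_n\mathcal V_n$. At each point at most one section of each level occurs, and their Gram matrix is strictly diagonally dominant. So the glued section vanishes nowhere. We do not give a description of Dixmier-Douady spaces in terms of covers.
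\end{remark}

\begin{remark}
Three other features of Theorem \ref{Main} cannot be improved.

(1) The entourages cannot be replaced by the diagonal. The representations of $C[0,1]$ on $L^2[0,1]$ and $\ell^2(\mathbb Q\cap[0,1])$ are ample, but only the second has vectors supported at a point.

(2) Properness is needed. Let $\mathbb Z$ act trivially on $[0,1]$, and tensor these two representations with $\ell^2\mathbb Z^\infty$. The defects of an invariant unitary are invariant, so they vanish if they are compact. This is impossible, since only one of the two representations has eigenvectors.

(3) The theorem fails for general groupoids with a Haar system, even when $\dim X=1$. By \cite{Wilson}, there is an open surjection $q$ from the Menger curve $X$ onto the Hilbert cube $Q$. The groupoid $G=X\times_QX$ is compact, has trivial isotropy, and has a Haar system by \cite{Williams}. Let $M$ be a field over $Q$ with infinite dimensional fibres and no section of norm one. For $Z=X$ and $A=C(X)$, the fields $E=q^*M$ and $F=C(X)$ satisfy (b). An invariant isometry $F\to E$ would descend to a section of $M$ of norm one.
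\end{remark}

\section{Application to equivariant Paschke duality}

Let $H$ be a Hilbert space with an ample $\Gamma$-equivariant representation of $A_0$, and let $\pi^0$ be the resulting representation of $A$ on $E^0=C(X)\otimes H\otimes\ell^2\Gamma^\infty$. Benameur and Roy proved that $\mathcal P_*$ is an isomorphism for this representation \cite[Theorem 1.7]{BR}. We reduce Theorem \ref{Paschke} to their result.

\begin{proof}[Proof of Theorem \ref{Paschke}]
By Lemma \ref{Ample} and Theorem \ref{Classification}, we have $\pi\approx\pi^0$. Choose unitaries $W_t:E\to E^0$ as in Definition \ref{Equiv}, with propagation at most $1$. Conjugation by $W_1$ maps $D^*(E)$ onto $D^*(E^0)$ and induces an isomorphism $Q^*(E)\cong Q^*(E^0)$.

The map $\mathcal P_*$ sends a $K$-theory class to a Kasparov cycle $(E^n,\pi,T)$, where $T\in M_n(D^*(E))$ is built from a lift of a representing projection or unitary. This cycle is isomorphic to $((E^0)^n,W_1\pi W_1^*,W_1TW_1^*)$. The equivariant representations $W_t\pi W_t^*$ agree with $\pi^0$ modulo compact operators, and they form a point-norm continuous path which converges to $\pi^0$. They therefore define a homotopy from this cycle to $((E^0)^n,\pi^0,W_1TW_1^*)$. So the isomorphism $Q^*(E)\cong Q^*(E^0)$ is compatible with $\mathcal P_*$.
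\end{proof}

For example, let $\Gamma$ act effectively, properly and cocompactly by isometries on a connected Riemannian manifold $Z_0$ of positive dimension. The points with trivial stabilizer are dense. By Lemma \ref{Ample}(1), duality for $A_0=C_0(Z_0)$ holds with the module $C(X)\otimes L^2(Z_0)$ itself, even when $\Gamma$ has torsion.

\appendix

\section{Supports and slices in proper $G$-spaces}\label{AppA}

We compose subsets of $Z\times_XZ$ as relations. A closed subset is \emph{proper} if both of its projections to $Z$ are proper maps. A composite of proper sets is proper. Taking adjoints flips supports, and a strong limit of operators supported in a closed set is supported in that set. If $S$ and $T$ have proper supports, then
$$
\Supp(ST)\subset\Supp S\circ\Supp T.
$$
To see this, let $(z,z'')$ lie outside the right-hand side. For small compact neighbourhoods $C$ of $z$ and $C''$ of $z''$, the points related to $C$ by $\Supp S$ and the points related to $C''$ by $\Supp T$ form disjoint compact sets. It remains to write $ST=S\chi T+S(1-\chi)T$, where $\chi$ is $0$ near the first set and $1$ near the second.

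The space $Z/G$ is second countable, locally compact and Hausdorff, and the quotient map is open. Exhausting $Z/G$ by compact sets gives the following fact.
\begin{itemize}
\item[$(*)$] From any basis of open sets of $Z$, one can select countably many sets $U^i$, and compact sets $C^i\subset U^i$, such that $(GU^i)$ is locally finite and the $GC^i$ cover $Z$.
\end{itemize}

A \emph{gauge} is a continuous invariant function $d:Z\times_XZ\to[0,\infty)$ which is a pseudometric on each $Z_x$ and for which $\{d\leq1\}$ is proper. Given a gauge, $\prop T$ is the supremum of $d$ on $\Supp T$. For operators with proper supports, $\prop(ST)\leq\prop S+\prop T$.

\begin{lemma}
For every sequence $(N_n)_{n\geq1}$ of entourages, there is a gauge $d$ with $\{d\leq2^{1-n}\}\subset N_n$ for all $n$.
\end{lemma}

\begin{proof}
Consider one entourage $N$. Apply $(*)$ to the open sets $U$ with $U\times_XU\subset N$, and choose non-negative functions $\chi_i\in C_c(U^i)$ which are positive on $C^i$. When $z$ stays in a compact set, $\chi_i(g^{-1}z)$ is non-zero only for finitely many $i$ and for $g$ in a compact subset of $G$. As $G$ is \'etale, the invariant positive function $\sum_i\sum_{g\in G^{p(z)}}\chi_i(g^{-1}z)$ is therefore continuous. After dividing by it, we may assume that it equals $1$. For the same reason,
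$$
d_N(z,z')=\sum_i\sum_{g\in G^{p(z)}}|\chi_i(g^{-1}z)-\chi_i(g^{-1}z')|\ \leq\ 2
$$
is continuous. It is invariant and is a pseudometric on each fibre. If $d_N(z,z')<2$, then $g^{-1}z$ and $g^{-1}z'$ both lie in $\supp\chi_i$ for some $i$ and $g$. Hence $\{d_N\leq1\}$ is proper and contained in $N$. Take $d=\sum_n2^{1-n}d_{N_n}$.
\end{proof}

\begin{remark}\label{Reformulation}
After reparametrizing paths, we see that $\rho\approx\pi$ if and only if, for every gauge, there is a path of invariant unitaries satisfying (1) and (2) of Definition \ref{Equiv} with $\prop W_t\to0$. In particular $\approx$ is an equivalence relation.
\end{remark}

\begin{definition}
A \emph{slice} is a relatively compact open set $U\subset Z$, together with a finite group $K$ acting on an open set $O\supset p(U)$ of $X$ and an identification of $K\ltimes O$ with an open subgroupoid $H\subset G$ with unit space $O$. We require that $HU=U$, and that every arrow which moves a point of $U$ into $U$ belongs to $H$. We put
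$$
[U]=\Delta\cup G\cdot(U\times_XU).
$$
\end{definition}

The two requirements make $[U]$ an equivalence relation on $Z$.

It is well known that slices form a basis of $Z$, compare \cite{Tu}. We recall the argument. Let $K$ be the stabilizer of $z$, which is finite, and let $x=p(z)$. Choose local sections $\beta_k$ of $s$ near $x$, with disjoint images, such that $\beta_k(x)=k$ and $\beta_e(y)=y$. Put $ky=r(\beta_k(y))$. Since $s$ is a local homeomorphism, $\beta_k(ly)\beta_l(y)=\beta_{kl}(y)$ on an open neighbourhood $O_1$ of $x$. Take $O=\{y\in O_1:Ky\subset O_1\}$ and $H=\bigcup_k\beta_k(O)$. If $z_n\to z$ and $g_nz_n\to z$, properness shows that a subsequence of $(g_n)$ converges to an element of $K$, so it is eventually in $H$. Thus every small $K$-invariant open neighbourhood of $z$ is a slice.

The next lemma controls the products in the proof of Theorem \ref{Isometry}. The sets $U_\sigma$ are those of a familiar refinement argument \cite[Lemma 5.9]{MS}.

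\begin{lemma}\label{Cover}
Let $d$ be a gauge and $\kappa>0$. There is a sequence of slices $U_1,U_2,\dots$ such that $(GU_j)$ is a locally finite cover of $Z$ and
$$
[U_1]\circ[U_2]\circ\cdots\circ[U_n]\subset\{d\leq\kappa\}\quad\text{for all }n.
$$
\end{lemma}

\begin{proof}
Apply $(*)$ to the basis of slices. It is enough to find, for each $i\geq1$, a finite list of slices in $U^i$ whose translates cover $C^i$ and whose relations, composed in order, lie in $\{d\leq2^{-i}\kappa\}$. One then concatenates the lists and uses the triangle inequality. Fix $i$, and write $U$, $K$, $H$ for the data of $U^i$.

Choose a finite $K$-set $I$ and non-negative functions $\psi_\alpha\in C_c(U)$, for $\alpha\in I$, with $\psi_{k\alpha}=\psi_\alpha\circ k^{-1}$. We do this so that the sets $\{\psi_\alpha>0\}$ cover $C^i$ and have $d$-diameter at most $2^{-i}\kappa$ in every fibre. For non-empty $\sigma\subset I$, consider the open set
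$$
U_\sigma=\{z\in U:\ \psi_\alpha(z)>0\text{ and }\psi_\alpha(z)>\psi_\beta(z)\text{ for all }\alpha\in\sigma,\ \beta\notin\sigma\}.
$$
These sets cover $C^i$, and $kU_\sigma=U_{k\sigma}$. If $U_\sigma$ meets $U_\tau$, then $\sigma\subset\tau$ or $\tau\subset\sigma$. In particular $U_\sigma$ is a slice, whose group is the stabilizer of $\sigma$. List representatives $\sigma_1,\dots,\sigma_m$ of the $K$-orbits in order of non-increasing cardinality.

Let $z_0,\dots,z_m$ satisfy $(z_{j-1},z_j)\in[U_{\sigma_j}]$, and ignore the steps with $z_{j-1}=z_j$. After translating the whole chain by an arrow, we may assume that the last remaining step takes place in some $U_\sigma$. Fix $\alpha\in\sigma$. The step before it takes place in a translate $gU_\tau$, with $|\tau|\geq|\sigma|$, which meets $U_\sigma$. Then $g\in H$, so that step takes place in $U_{k\tau}$ for some $k\in K$. As $U_{k\tau}$ meets $U_\sigma$, we have $k\tau\supset\sigma\ni\alpha$. Continuing backwards, we find that the whole chain lies in $\{\psi_\alpha>0\}$. Hence $d(z_0,z_m)\leq2^{-i}\kappa$.
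\end{proof}

\section{The PPV theorem for finite groups}\label{AppB}

In this appendix a finite group $K$ acts on a space $O$, with stabilizers $K_y$. We are given a separable $K\ltimes O$-algebra $A$ and two representations $(E,\pi)$ and $(F,\rho)$. The action of $k\in K$ on sections is written $\eta\mapsto k\eta$, and $\theta_{\eta,\xi}$ is the rank one operator $\eta\langle\xi,\cdot\rangle$.

\begin{theorem}\label{Finite}
Assume that $O$ is a Dixmier-Douady space or that $\pi$ has infinite multiplicity. Assume also that, for every $y\in O$, the representation $\tilde\rho_y$ of $A_y\rtimes K_y$ vanishes on $\tilde\pi_y^{-1}(\maK(E_y))$. Let $\phi\in M(A)$ be $K$-invariant, with $\rho(\phi)=1$. Then there is a $K$-invariant isometry $V\in\maL(F,E)$ with compact defects and with range in $\overline{\pi(\phi)E}$.
\end{theorem}

Let $A^\sharp\subset M(A)$ be the $C^*$-algebra generated by $A$, $\phi$ and $1$. If $b\in A^\sharp\rtimes K_y$ acts compactly on $E_y$, then so does $ba$ for every $a\in A$. Since $\rho_y$ is non-degenerate, we get
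\begin{equation}\label{Unital}
b\in A^\sharp\rtimes K_y,\quad\tilde\pi_y(b)\text{ compact}\quad\Longrightarrow\quad\tilde\rho_y(b)=0.
\end{equation}

The first lemma involves no group, and it is the only place where the alternative in the hypothesis of Theorem \ref{Main} is used. The idea of realizing a pure state on a spectral submodule is the one behind the pure largeness condition of \cite{EK}.

\begin{lemma}\label{States}
Let $B$ be a unital $C^*$-algebra, with unital homomorphisms $\pi:B\to\maL(E)$ and $\rho:B\to\maL(F)$, where $E$ and $F$ are fields over a compact space $Y_0$. Assume that $Y_0$ is a Dixmier-Douady space or that $\pi$ has infinite multiplicity, and that $\rho_y(b)=0$ whenever $\pi_y(b)$ is compact. Fix $y_0\in Y_0$, $\xi\in F$, a finite set $\maB\subset B$ and $\ep>0$.

Then every small enough compact neighbourhood $Y$ of $y_0$ has the following property. For every finite $\maZ\subset E$ and every $\delta>0$, there is $\eta\in E$ such that, on $Y$,
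$$
|\langle\eta,\pi(b)\eta\rangle-\langle\xi,\rho(b)\xi\rangle|<\ep\quad(b\in\maB),\qquad|\langle\zeta,\eta\rangle|<\delta\quad(\zeta\in\maZ).
$$
\end{lemma}

\begin{proof}
Put $\omega=\langle\xi,\rho(\cdot)\xi\rangle(y_0)$. Take $Y$ so small that $\langle\xi,\rho(b)\xi\rangle$ is within $\ep/4$ of $\omega(b)$ on $Y$, for $b\in\maB$. If $\omega=0$, take $\eta=0$. Otherwise the Krein-Milman theorem gives pure states $\omega_1,\dots,\omega_n$ of $B$, vanishing on $\ker\rho_{y_0}$, and numbers $\lambda_i>0$, such that $\sum\lambda_i\omega_i$ is within $\ep/4$ of $\omega$ on $\maB$.

Each $\omega_i$ is an extreme point of the weak$^*$ compact convex set $\mathcal S$ of positive functionals of norm at most one. By Choquet's lemma \cite[Proposition 25.13]{Cho}, the open half-spaces containing an extreme point cut out a basis of its neighbourhoods. So there are $b_i=b_i^*\in B$ and real numbers $c_i<\omega_i(b_i)$ such that
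\begin{equation}\label{Choquet}
\omega'\in\mathcal S,\ \ \omega'(b_i)\geq c_i\quad\Longrightarrow\quad|\omega'(b)-\omega_i(b)|<\frac{\ep}{4\sum_j\lambda_j}\quad(b\in\maB).
\end{equation}
Since $\omega_i((b_i-c_i)_+)>0$, the operator $\rho_y((b_i-c_i)_+)$ is non-zero at $y_0$. Its norm is lower semicontinuous in $y$, so we may assume that it is non-zero on $Y$. Thus $\pi_y((b_i-c_i)_+)$ is not compact, for any $y\in Y$.

We claim that if $Y$ is small enough then, for all $i$, $\maZ$ and $\delta$, there is $\eta_i\in E$ such that, on $Y$,
\begin{equation}\label{Claim}
\|\eta_i\|\leq1,\qquad\langle\eta_i,\pi(b_i)\eta_i\rangle\geq c_i,\qquad|\langle\zeta,\eta_i\rangle|<\delta\quad(\zeta\in\maZ).
\end{equation}

Suppose that $Y_0$ is a Dixmier-Douady space. Choose $e\in\maK(E)$ with $0\leq e\leq1$ and $\|(1-e)\zeta\|<\delta$ for $\zeta\in\maZ$. Put $T=(1-e)\pi(b_i)(1-e)$. For $y\in Y$, the operator $(T_y-c_i)_+$ is a compact perturbation of $\pi_y((b_i-c_i)_+)$, so it has infinite rank. Hence the field $\overline{(T-c_i)_+E}$ has infinite dimensional fibres over $Y$, and it contains a section $\eta'$ of norm one on $Y$. As $(T-c_i)_-\eta'=0$, we have $\langle\eta',T\eta'\rangle\geq c_i$ on $Y$. Take $\eta_i=(1-e)\eta'$.

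Suppose instead that $\pi=\pi'\otimes1$ on $E'^\infty$. Then $\pi'_{y_0}((b_i-c_i)_+)\neq0$. So there is $\eta'\in E'$, of norm at most one, with $\langle\eta',\pi'(b_i)\eta'\rangle>c_i$ at $y_0$, and hence on a small $Y$. Let $\eta_i$ be the copy of $\eta'$ in a sufficiently remote coordinate. This proves the claim.

Now choose $\eta_1,\dots,\eta_n$ one after the other as in \eqref{Claim}, with a smaller $\delta$. At step $i$, add to $\maZ$ the sections $\pi(b)\eta_j$ and $\pi(b^*)\eta_j$, for $j<i$ and $b\in\maB$. Put $\eta=\sum\lambda_i^{1/2}\eta_i$. By \eqref{Choquet}, the diagonal terms of $\langle\eta,\pi(b)\eta\rangle$ have a sum within $\ep/4$ of $\sum\lambda_i\omega_i(b)$ on $Y$. The other terms, and the functions $\langle\zeta,\eta\rangle$, are as small on $Y$ as we wish.
\end{proof}

\begin{lemma}\label{Compact}
Assume the hypotheses of Theorem \ref{Finite}. Let $S\in\maK(F)$ be $K$-invariant, let $\maA\subset A^\sharp$ and $\maZ\subset E$ be finite, and let $\ep_0>0$. There is a $K$-invariant $T\in\maK(F,E)$, with range in $\overline{\pi(\phi)E}$, such that
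$$
\|T^*\pi(a)T-S^*\rho(a)S\|<\ep_0\quad(a\in\maA),\qquad\|T^*\zeta\|<\ep_0\quad(\zeta\in\maZ).
$$
\end{lemma}

\begin{proof}
We may ignore the condition on the range: if $T$ works for $\phi^*\maA\phi$ and $\pi(\phi^*)\maZ$, then $\pi(\phi)T$ works for $\maA$ and $\maZ$. We may also assume that $\maA$ and $\maZ$ are $K$-invariant. By averaging a finite rank approximation of $S$, we reduce to
$$
S=\sum_{k\in K}\sum_{i=1}^n\theta_{k\xi_i,\,k\xi'_i},
$$
with compactly supported $\xi_i$. We shall take $T=\sum_{k,i}\theta_{k\eta_i,\,k\xi'_i}$.

Call the functions $\langle\eta_i,\pi(a)k\eta_j\rangle$, for $a\in\maA$ and $k\in K$, the \emph{coefficients} of $\eta=(\eta_i)\in E^n$. Those of $\xi=(\xi_i)$ are defined in the same way. Expanding $T^*\pi(a)T$ and $T^*\zeta$, we see that the following is enough. Given $\ep>0$, we must find $\eta$ whose coefficients are uniformly within $2\ep$ of those of $\xi$, and such that $\|\langle\zeta,\eta_i\rangle\|\leq\ep$ for $\zeta\in\maZ$.

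Call a compact $K$-invariant set $C\subset O$ \emph{good} if, for every finite $\maZ'\subset E$ and every $\delta>0$, there is $\eta\in E^n$ such that, on $C$, the coefficients of $\eta$ and $\xi$ differ by less than $\ep$, and $|\langle\zeta,\eta_i\rangle|<\delta$ for $\zeta\in\maZ'$.

\textbf{Step 1} \emph{($O$ is a countable union of good sets).} For a subgroup $L\subset K$, the set $O_L=\{y:K_y=L\}$ is locally closed. Let $k_1,\dots,k_q$ represent $K/L$, and let $y_0\in O_L$. Choose a compact neighbourhood $Y_0$ of $y_0$ in $O_L$ such that the sets $k_\alpha Y_0$ are disjoint. The group $L$ fixes $Y_0$ pointwise. So $B=M_{nq}(A^\sharp\rtimes L)$ acts by adjointable operators on $(E|_{Y_0})^{nq}$ and $(F|_{Y_0})^{nq}$. The hypotheses of Lemma \ref{States} hold, by \eqref{Unital}.

Apply that lemma to the section $(k_\alpha^{-1}\xi_i)_{i,\alpha}$ and to the set $\maB$ of matrices with a single entry $al$, where $a\in\maA$ and $l\in L$. It provides a neighbourhood $Y$, and we claim that $KY$ is good. Given $\maZ'$ and $\delta$, use as test sections the columns with a single entry $k_\alpha^{-1}\zeta$, for $\zeta\in\maZ'$. Let $(\eta_{i\alpha})$ be the resulting section. Define $\eta_i$ to be $k_\alpha\eta_{i\alpha}$ over $k_\alpha Y$, and extend it to an element of $E$. Given $k$ and $\alpha$, write $k_\alpha^{-1}k=lk_\beta^{-1}$ with $l\in L$. For $y\in Y$, we have
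\begin{align*}
\langle\eta_i,\pi(a)k\eta_j\rangle(k_\alpha y)&=\langle\eta_{i\alpha},\,\pi(k_\alpha^{-1}(a))\,l\,\eta_{j\beta}\rangle(y),\\
\langle\zeta,\eta_i\rangle(k_\alpha y)&=\langle k_\alpha^{-1}\zeta,\eta_{i\alpha}\rangle(y).
\end{align*}
The first identity also holds for $\xi$, and the claim follows. Each of the finitely many sets $O_L$ is covered by countably many such neighbourhoods $Y$.

\textbf{Step 2} \emph{(Gluing).} Let $C_1,C_2,\dots$ be good sets which cover $O$. Choose $\eta^{(m)}$ for $C_m$ inductively. We take $\delta_m=2^{-m-1}\ep/m$, and we let $\maZ'$ consist of $\maZ$ and the sections
$$
\pi(a)k\eta_j^{(m')},\quad k^{-1}\pi(a^*)\eta_j^{(m')}\qquad(m'<m,\ a\in\maA,\ k\in K,\ j\leq n).
$$
The finitely many strict inequalities satisfied by $\eta^{(m)}$ persist on a $K$-invariant open set $O_m\supset C_m$. Choose $K$-invariant non-negative functions $f_m\in C_c(O_m)$, almost all zero, such that $\sum f_m^2\leq1$, with equality on the supports of the $\xi_i$. Put $\eta=\sum_mf_m\eta^{(m)}$.

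Expand a coefficient of $\eta$. The terms with a factor $f_m^2$ have a sum within $\ep$ of the corresponding coefficient of $\xi$. Each term with a factor $f_mf_{m'}$, where $m'<m$, is bounded by $\delta_m$. These terms contribute at most $\sum_m2(m-1)\delta_m<\ep$. Finally $\|\langle\zeta,\eta_i\rangle\|\leq\sum_m\delta_m<\ep$ for $\zeta\in\maZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Finite}]
We follow \cite{Arv,Kas}. Let $(a_i)$ be dense in the self-adjoint part of $A^\sharp$, with $a_1=1$, and let $(\zeta_i)$ be dense in $E$. Average a quasicentral approximate unit of $\maK(F)$ over $K$, and pass to a subsequence. We obtain an invariant approximate unit $0=e_0\leq e_1\leq\cdots$ such that the operators $S_n=(e_n-e_{n-1})^{1/2}$ satisfy $\sum_n\|[\rho(a_i),S_n]\|<\infty$ for each $i$. In particular
\begin{equation}\label{Quasi}
\rho(a_i)-\sum_nS_n\rho(a_i)S_n=\sum_n[\rho(a_i),S_n]S_n\ \in\ \maK(F).
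\end{equation}

By Lemma \ref{Compact}, we can choose inductively invariant compact operators $T_n:F\to E$, with range in $\overline{\pi(\phi)E}$, such that for $i\leq n$ and $m<n$ the three numbers
$$
\|T_n^*\pi(a_i)T_n-S_n\rho(a_i)S_n\|,\qquad\|T_n^*\pi(a_i)T_m\|,\qquad\|T_n^*\zeta_i\|
$$
are less than $8^{-n}$. For the second one, we approximate the compact operator $\pi(a_i)T_m$ by one of finite rank, and note that the first inequality for $i=1$ gives $\|T_n\|\leq2$.

Taking $i=1$, we obtain for $m\leq m'$
$$
\Big\|\Big(\sum_{n=m}^{m'}T_n\Big)^*\Big(\sum_{n=m}^{m'}T_n\Big)-(e_{m'}-e_{m-1})\Big\|\leq\sum_{n\geq m}(2n-1)8^{-n}<\frac12.
$$
So $\sum T_n$ has bounded partial sums and converges strongly. The series of adjoints converges on each $\zeta_i$, and hence strongly. The sum $T$ is an invariant element of $\maL(F,E)$ with $\|T^*T-1\|\leq1/2$.

The operator $T^*\pi(a_i)T-\sum_nS_n\rho(a_i)S_n$ is a norm convergent sum of compact operators. With \eqref{Quasi}, this shows that $T^*\pi(a)T-\rho(a)$ is compact for all $a\in A^\sharp$. Expanding $\partial_T(a)^*\partial_T(a)$, we find that it is compact, and therefore so is $\partial_T(a)$. Since $T^*T-1$ is compact, the isometry $V=T(T^*T)^{-1/2}$ is a compact perturbation of $T$, and it has all the required properties.
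\end{proof}

\end{document}
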